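# Beyond principal congruence covers: systoles of quaternionic hyperbolic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Emery, Kim and Murillo proved that principal congruence covers of a compact quaternionic hyperbolic $n$-orbifold satisfy $\operatorname{sys}\ge \frac{4}{(n+1)(2n+3)}\log\operatorname{vol}-c$, and that this constant is optimal for such covers. For every $n\ge2$ we use rank-metric codes to construct congruence covers with the larger constant $\frac{24}{(2n+3)(3n+10)}$, which is asymptotically twice theirs. We also prove that no sequence of congruence covers has a constant above $\frac{8}{n(n+1)}$. The construction also improves Murillo's constant for real hyperbolic manifolds of dimension at least five.

## 1. Introduction

Normalize quaternionic hyperbolic space $\mathbf H^n_{\mathbb H}$ to have curvature in $[-1,-\frac14]$. For $M=\Gamma\backslash\mathbf H^n_{\mathbb H}$, let $\operatorname{sys}(M)$ be the least translation length of a loxodromic element of $\Gamma$. For a manifold, this is the length of a shortest closed geodesic.

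### Previous results

Buser and Sarnak [BS] found hyperbolic surfaces with $\operatorname{sys}\ge C\log\operatorname{vol}-c$ for $C=4/3$. Katz, Schaps and Vishne [KSV] obtained $C=2/3$ in dimension three. Murillo [M1] obtained $C=\frac8{n(n+1)}$ for arithmetic real hyperbolic $n$-manifolds of the first type.

In the quaternionic case, Lapan, Linowitz and Meyer [LLM] gave an explicit constant. Emery, Kim and Murillo [EKM] improved it to
$$C=\frac{4}{(n+1)(2n+3)}$$
and proved that this is optimal for principal congruence covers. To my knowledge, no larger constant was known for any sequence of quaternionic hyperbolic manifolds; see [M2] for a recent survey. The only upper bound I know for arbitrary congruence covers of a compact $M$ is $C\le\frac{2}{2n+1}$, which comes from the volume of an embedded ball.

### New results

**Theorem A.** *Let $n\ge2$, and let $M=\Gamma\backslash\mathbf H^n_{\mathbb H}$ be a finite-volume orbifold defined over the number field $k$. There is a finite set $S$ of primes of $k$ with the following property. For every nonzero ideal $I\subset\mathcal O_k$ prime to $S$ there is a finite cover $M_I\to M$, defined by explicit congruences modulo $I^6$, such that*
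$$\operatorname{sys}(M_I)\ \ge\ \frac{24}{(2n+3)(3n+10)}\log\operatorname{vol}(M_I)-c,$$
*with $c$ independent of $I$. All but finitely many $M_I$ are manifolds, and $\operatorname{vol}(M_I)\to\infty$ as $\mathrm N(I)\to\infty$.*

The ratio of this constant to that of [EKM] is $\frac{6n+6}{3n+10}$. It exceeds $1$ for every $n\ge2$ and tends to $2$. For $n=2$ the constant rises from $4/21$ to $3/14$.

**Theorem B.** *Let $n\geq2$, let $\Gamma<\operatorname{Sp}(n,1)$ be a congruence lattice, and let $\varepsilon>0$. There is a constant $c$ such that every congruence subgroup $\Lambda\le\Gamma$ satisfies*
$$\operatorname{sys}(\Lambda\backslash\mathbf H^n_{\mathbb H})\ \le\ \Big(\frac{8}{n(n+1)}+\varepsilon\Big)\log\operatorname{vol}(\Lambda\backslash\mathbf H^n_{\mathbb H})+c.$$

There is no restriction on the level of $\Lambda$, and $\Lambda$ need not be normal. The bound improves the embedded-ball bound for $n\ge8$.

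Together, the two theorems show that the best constant over all congruence covers lies between $(4-o(1))/n^2$ and $8/n^2$. Principal covers give $(2-o(1))/n^2$. I do not determine the exact best constant.

**Theorem C.** *Let $n\ge5$. Every arithmetic real hyperbolic $n$-orbifold of the first type has finite manifold covers $M_i$ with $\operatorname{vol}(M_i)\to\infty$ and*
$$\operatorname{sys}(M_i)\ \ge\ \frac{48}{(n+1)(3n+14)}\log\operatorname{vol}(M_i)-c.$$

This exceeds Murillo's constant for all $n\geq5$, again by a factor tending to $2$.

### Method and credit

In a principal congruence subgroup, only elements $\gamma$ for which $\gamma-1$ has small rank can be short. We remove those elements at little cost in index, using the parity checks of a rank-metric code. The codes are those of Delsarte [D] and Gabidulin [G], in their symmetric [Schm] and alternating [DG] versions.

Theorem B restricts a permutation representation to an abelian unipotent subgroup, as in Howe's theory of rank [GH]. It also uses a $p$-adic version of Flanders' argument for spaces of matrices of bounded rank [F].

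## 2. Setting

Until Section 5, let $n\ge2$ and $m=2n+2$. We use four standard facts.

**(F1)** [EKM, §4] After conjugation, every lattice $\Gamma<\operatorname{Sp}(n,1)$ is commensurable with an arithmetic subgroup of $G=\mathrm U(D^{n+1},h)$. Here $k\subset\mathbb R$ is totally real of degree $d$, and $D$ is a totally definite quaternion algebra over $k$. The hermitian form $h$ has signature $(n,1)$ at the identity embedding and is positive definite at the others.

**(F2)** [Scha, Ch. 10, §1] Nondegenerate hermitian forms over $D$ are classified by dimension and signatures. Over a $p$-adic quaternion division algebra they are classified by dimension.

**(F3)** (Strong approximation [PR, Thm. 7.12].) The group $G(k)$ is dense in $G(\mathbb A_f)$, where $\mathbb A_f$ is the ring of finite adeles of $k$.

By the eigenvalues of $\gamma\in G(k)$ we mean the $m$ roots of its reduced characteristic polynomial, which lies in $k[x]$.

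**(F4)** [EKM, §3] A loxodromic $\gamma$ is semisimple. Counted with multiplicity, it has four eigenvalues $t,\bar t,t^{-1},\bar t^{-1}$ with $|t|>1$, and all its other eigenvalues have modulus $1$. Its translation length is $\ell(\gamma)=2\log|t|$.

Let $S$ be the set of finite places where $D$ ramifies. At a finite place $v$, write $\mathfrak o_v$ for the valuation ring, $\pi=\pi_v$ for a uniformizer, and $q=q_v$ for the order of the residue field. Normalize $|\pi|_v=q^{-1}$.

* For $v\notin S$, Morita equivalence identifies $G(k_v)$ with $\operatorname{Sp}_m(k_v)$. Put $L_v=\mathfrak o_v^m$ and $K_v=\operatorname{Sp}_m(\mathfrak o_v)$. Choose the identifications so that, for almost all $v$, the group $K_v$ is the stabilizer of a fixed global lattice.
* For $v\in S$, use (F2) to choose a basis in which $h$ is a sum of standard hyperbolic planes and at most one copy of $\langle1\rangle$. Let $L_v$ be the span of this basis over the maximal order of $D_v$, and let $K_v$ be its stabilizer.

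Put $K^0=\prod_vK_v$ and $\Gamma_0=G(k)\cap K^0$. For an ideal $\mathfrak a$ prime to $S$, let $\Gamma_0(\mathfrak a)$ consist of the elements of $\Gamma_0$ congruent to $1$ modulo $\mathfrak a\mathfrak o_v$ at each $v\mid\mathfrak a$. A lattice is a *congruence* lattice if it contains $G(k)\cap K$ for some open subgroup $K\le K^0$.

## 3. Proof of Theorem A

### 3.1. Rank and length

For semisimple $\gamma\in G(k)$, let $\rho(\gamma)$ be the number of eigenvalues different from $1$. At every $v\notin S$, this is the rank of the $m\times m$ matrix $\gamma-1$. It is even, because $\ker(\gamma-1)$ is a $D$-subspace of $D^{n+1}$. If $\gamma$ is loxodromic, then $\rho(\gamma)\ge4$ by (F4).

**Lemma 1.** *Let $\gamma\in\Gamma_0(\mathfrak a)$ be loxodromic, or nontrivial of finite order (in which case $\ell(\gamma)=0$). Then*
$$\ell(\gamma)\ge\rho(\gamma)\log\mathrm N(\mathfrak a)-md\log2.$$

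*Proof.* Put $\rho=\rho(\gamma)$ and $\delta=\prod_{\lambda\ne1}(\lambda-1)\neq0$, where $\lambda$ runs over the eigenvalues. Up to sign, $\delta$ is a coefficient of the reduced characteristic polynomial of $\gamma-1$. Since $\gamma$ lies in every compact group $K_v$, we have $\delta\in\mathcal O_k$. At $v\mid\mathfrak a$, the number $\delta$ is the sum of the principal $\rho\times\rho$ minors of $\gamma-1$. Hence $\delta\in\mathfrak a^\rho$.

By (F4) and the inequality $|\lambda-1|\le2\max(1,|\lambda|)$, we have $|\delta|\le2^me^{\ell(\gamma)}$. At every other real embedding $\sigma$ the group is compact, so $|\sigma\delta|\le2^m$. Therefore
$$\mathrm N(\mathfrak a)^\rho\le|\mathrm N_{k/\mathbb Q}(\delta)|\le2^{md}e^{\ell(\gamma)}.\qquad\square$$

### 3.2. Parity checks

Fix a finite place $v$ and an integer $\mu\ge m$. Let $R$ be the valuation ring of the unramified extension of $k_v$ of degree $\mu$, and let $\varphi$ be its Frobenius automorphism. Choose $\theta_1,\dots,\theta_m\in R$ whose residues are linearly independent over $\mathbb F_q$. For $X\in M_m(\mathfrak o_v)$ and $j\in\mathbb Z$, put
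$$\chi_j(X)=\sum_{a,b}X_{ab}\,\theta_a\,\varphi^j(\theta_b)\in R.$$
These maps are $\mathfrak o_v$-linear, and
$$\chi_{j+\mu}=\chi_j,\qquad \chi_{-j}(X)=\varphi^{-j}\big(\chi_j(X^T)\big).\tag{1}$$

**Lemma 2.** *Suppose that $\operatorname{rank}X\le\rho$ and that $\chi_j(X)\in\pi^eR$ for $\rho$ consecutive integers $j$. Then $X\equiv0\pmod{\pi^e}$.*

*Proof.* Otherwise $X=\pi^fY$ with $f<e$, where $Y$ is integral and its reduction $\bar Y$ has rank $r$ with $1\le r\le\rho$. Write $\bar Y$ as a sum of $r$ matrices of rank one. This gives two $\mathbb F_q$-independent families $x_1,\dots,x_r$ and $y_1,\dots,y_r$ in $R/\pi R$ with
$$\chi_j(Y)\bmod\pi=\sum_{i=1}^r x_i\,\varphi^j(y_i).$$
These sums vanish for $r$ consecutive values $j=j_0,\dots,j_0+r-1$.

The $r\times r$ matrix $(\varphi^j(y_i))$ is invertible. Indeed, if it were singular, a nonzero polynomial $\sum_{l<r}c_lz^{q^l}$ would vanish on all $q^r$ elements of the span of the $\varphi^{j_0}(y_i)$, although its degree is at most $q^{r-1}$. So all $x_i$ vanish, a contradiction. $\square$

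### 3.3. The subgroups

Take $\mu=2n+3$. Let $I$ be prime to $S$, let $v\mid I$, and put $e=\operatorname{ord}_vI$. Let $\Omega$ be the standard symplectic matrix. For $g\in K_v$ with $g\equiv1\pmod{\pi^{3e}}$, put $X_g=\Omega(g-1)$. Expanding $gg'$ and the equation $g^T\Omega g=\Omega$ gives
$$X_{gg'}\equiv X_g+X_{g'},\qquad X_g^T\equiv X_g\pmod{\pi^{6e}}.\tag{2}$$

Let $H_v$ be the set of these $g$ that satisfy
$$\chi_n(X_g)\equiv\chi_{n+1}(X_g)\equiv0\pmod{\pi^{6e}},\qquad\chi_{n-1}(X_g)\equiv0\pmod{\pi^{4e}}.$$
By (2), $H_v$ is the kernel of a homomorphism from the principal congruence subgroup of level $\pi^{3e}$ to
$$(\pi^{3e}R/\pi^{6e}R)^2\times(\pi^{3e}R/\pi^{4e}R).$$
The target has order $q^{7e(2n+3)}$. Also $|\operatorname{Sp}_m(\mathfrak o_v/\pi^{3e})|\le q^{3e(n+1)(2n+3)}$. So the group
$$\Lambda_I=\{\gamma\in\Gamma_0:\gamma\in H_v\text{ for all }v\mid I\}$$
satisfies
$$\Gamma_0(I^6)\le\Lambda_I\le\Gamma_0(I^3),\qquad[\Gamma_0:\Lambda_I]\le\mathrm N(I)^{(2n+3)(3n+10)}.\tag{3}$$

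By (1) and (2), each condition on $\chi_j$ implies the same condition on $\chi_{2n+3-j}$. Thus every $g\in H_v$ satisfies
$$\chi_j(X_g)\in\pi^{6e}R\quad(n\le j\le n+3),\qquad\chi_j(X_g)\in\pi^{4e}R\quad(n-1\le j\le n+4).$$
These are runs of four and six consecutive indices.

Let $\gamma\in\Lambda_I$ be loxodromic. At each $v\mid I$, the matrix $X_\gamma$ has rank $\rho(\gamma)$. There are three cases.

* If $\rho(\gamma)=4$, then $\gamma\in\Gamma_0(I^6)$ by Lemma 2.
* If $\rho(\gamma)=6$, then $\gamma\in\Gamma_0(I^4)$ by Lemma 2.
* If $\rho(\gamma)\ge8$, we use only that $\gamma\in\Gamma_0(I^3)$.

In each case Lemma 1 gives
$$\ell(\gamma)\ge24\log\mathrm N(I)-md\log2.\tag{4}$$
Lemma 1 also shows that $\Lambda_I$ is torsion-free once $\mathrm N(I)^3>2^{md}$.

Put $M_I=(\Gamma\cap\Lambda_I)\backslash\mathbf H^n_{\mathbb H}$. By (3),
$$\operatorname{vol}(M_I)\le\operatorname{vol}(M)\,[\Gamma:\Gamma\cap\Gamma_0]\,\mathrm N(I)^{(2n+3)(3n+10)}.$$
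Together with (4), this gives the inequality of Theorem A. The volumes tend to infinity because $[\Gamma_0:\Gamma_0(I^3)]\to\infty$, by (F3). $\square$

## 4. Proof of Theorem B

Replacing $\Lambda$ by $\Lambda\cap\Gamma_0$ does not decrease the systole, and multiplies the volume by at most $[\Gamma:\Gamma\cap\Gamma_0]$. So assume $\Lambda\le\Gamma_0$. Let $K$ be its closure in $K^0$. By (F3), $K$ is open, $\Lambda=G(k)\cap K$, and $[K^0:K]=[\Gamma_0:\Lambda]$.

We regard each $G(k_v)$ as a subgroup of $G(\mathbb A_f)$. We do not assume that $K$ is a product of local groups. All constants in this section are independent of $K$.

### 4.1. An ideal attached to $K$

The following notation treats all finite places together.

| | $\Delta$ | $\mathcal O$ | involution | sign $\iota$ | $r$ |
|---|---|---|---|---|---|
| $v\notin S$ | $k_v$ | $\mathfrak o_v$ | identity | $-1$ | $n$ |
| $v\in S$ | $D_v$ | maximal order | conjugation | $+1$ | $\lfloor (n+1)/2\rfloor$ |

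Then $G(k_v)$ is the isometry group of a form, again written $h$, on a right $\Delta$-space. The form is linear in the second variable and satisfies $h(y,x)=\iota\,\overline{h(x,y)}$. The lattice $L_v$ is self-dual.

For a vector $x$, put $\|x\|=\inf\{q^{-j}:x\in\pi^jL_v\}$. Define norms of scalars, columns and matrices over $\Delta$ in the same way, using those with entries in $\mathcal O$. Write $X^*=\bar X^T$.

If $x$ is isotropic and $s\in\Delta$ satisfies $\bar s=-\iota s$, the transvection
$$T_x(s):y\mapsto y+x\,s\,h(x,y)$$
lies in $G(k_v)$. Call an isotropic vector $x$ **$e$-good** if $\|x\|=1$ and $T_x(s)\in K$ for all such $s\in\pi^e\mathcal O$.

Let $e_v\ge0$ be the least integer such that every totally isotropic $r$-dimensional subspace contains an $e_v$-good vector. Since $K$ is open, $e_v$ exists and is zero for almost all $v$. Put
$$J=\prod_v\mathfrak p_v^{e_v},\qquad\kappa=\frac{n(n+1)}2.$$

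Since $4/\kappa=8/(n(n+1))$, Theorem B follows from the next two propositions.

**Proposition 3.** *For $0<\varepsilon<1$ there is $c_\varepsilon>0$ such that $[K^0:K]\ge c_\varepsilon\mathrm N(J)^{\kappa-\varepsilon}$.*

**Proposition 4.** *The group $\Lambda$ contains a loxodromic element of length at most $4\log\mathrm N(J)+c$.*

### 4.2. Proof of Proposition 3

Let $\Sigma=\{v:e_v>0\}$. For $v\in\Sigma$, choose a totally isotropic $r$-dimensional subspace $A_v$ that contains no $(e_v-1)$-good vector. Let $a_1,\dots,a_r$ be an $\mathcal O$-basis of $A_v\cap L_v$. Put
$$\mathcal S_v=\{X\in M_r(\Delta):X^*=-\iota X\},\qquad U_v=\mathcal S_v\cap M_r(\mathcal O).$$
The $k_v$-dimension of $\mathcal S_v$ is $\kappa$ for $v\notin S$, and $r(2r+1)\ge\kappa$ for $v\in S$. The formula
$$u(X):y\mapsto y+\sum_{i,j}a_iX_{ij}h(a_j,y)$$
defines a homomorphism $u:U_v\to K_v$.

Every $g\in\operatorname{GL}_r(\mathcal O)$, acting on $A_v$, extends to an element $\tilde g\in K_v$. To see this, choose $a'_j\in L_v$ with $h(a_i,a'_j)=\delta_{ij}$. Their Gram matrix has the form $Y^*+\iota Y$ with $Y$ integral; for $v\in S$ this uses the surjectivity of the reduced trace $\mathcal O\to\mathfrak o_v$. After replacing $a'_j$ by $a'_j-\sum_i a_iY_{ij}$, the $a'_j$ span a totally isotropic subspace. Let $\tilde g$ act there by $(g^*)^{-1}$, and trivially on the orthogonal complement of all the $a_i,a'_j$. Then
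$$\tilde g\,u(X)\,\tilde g^{-1}=u(gXg^*).\tag{5}$$

Fix additive characters $\psi_v$ of $k_v$ with conductor $\mathfrak o_v$. The pairing $\prod_v\psi_v(\operatorname{tr}(\xi_vX_v))$ identifies $\mathcal S=\prod_{v\in\Sigma}\mathcal S_v$ with its Pontryagin dual. Here and below, traces and determinants are the reduced ones when $v\in S$. Put
$$U=\prod_{v\in\Sigma}U_v,\qquad B=\{X\in U:u(X)\in K\},\qquad W=B^\perp\subset\mathcal S.$$
The groups $B$ and $W$ are compact and open in $\mathcal S$, and $W^\perp=B$.

The $U$-orbit of the base point of $K^0/K$ is $U/B$. So each $\xi\in W$ defines a character of $U$ that occurs in $\mathbb C[K^0/K]$. By (5), all the characters $(g_v^*\xi_vg_v)_v$ with $g_v\in\operatorname{GL}_r(\mathcal O)$ occur too. Let $o_v(\xi_v)$ be the number of distinct characters of $U_v$ obtained in this way. Then
$$[K^0:K]\ge\prod_{v\in\Sigma}o_v(\xi_v)\qquad\text{for every }\xi\in W.\tag{6}$$

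**Lemma 5.** *There is $c_0>0$, independent of $v$, such that $o_v(\xi)\ge c_0q^{\kappa f}$ whenever $\xi\in\mathcal S_v$ is invertible and $\|\xi^{-1}\|=q^{-f}$ with $f\ge1$.*

*Proof.* First let $v\notin S$ and $v\nmid2$, so that $U_v^\perp=U_v$. After acting by $\operatorname{GL}_n(\mathfrak o_v)$, we may assume that $\xi=\operatorname{diag}(\xi_1,\dots,\xi_n)$, with every $|\xi_i|\ge q^f$.

Consider upper triangular matrices $g$. Take their off-diagonal entries from a fixed set of representatives of $\mathfrak o_v/\pi^f$, and their diagonal entries from a fixed set of representatives of $(\mathfrak o_v/\pi^f)^\times/\{\pm1\}$. There are at least $3^{-n}q^{\kappa f}$ such matrices.

Suppose that two of them, $g$ and $g'$, first differ in row $i$. For $j\ge i$, the $(i,j)$ entry of $g^T\xi g-g'^T\xi g'$ is
$$\xi_i(g_{ii}g_{ij}-g'_{ii}g'_{ij}).$$
If all these entries were integral, the case $j=i$ would give $g_{ii}=g'_{ii}$, and then the cases $j>i$ would give $g_{ij}=g'_{ij}$. This is impossible, so $g$ and $g'$ give different characters.

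Now let $v$ be one of the finitely many remaining places. Let $\eta\in4\pi^{1-f}U_v$ and put $z=\xi^{-1}\eta\in4\pi M_r(\mathcal O)$. The binomial series $g=(1+z)^{1/2}$ converges in $\operatorname{GL}_r(\mathcal O)$. Since $z^*\xi=\xi z$, we have
$$g^*\xi g=\xi g^2=\xi+\eta.$$
Thus the orbit of $\xi$ contains $\xi+4\pi^{1-f}U_v$. Comparing Haar measures, this set meets at least $c_vq^{f\dim\mathcal S_v}\geq c_vq^{\kappa f}$ cosets of $U_v^\perp$, where $c_v>0$ depends only on $v$. $\square$

**Lemma 6.** *Put $E=2d(n+1)$. There is $\xi\in W$, with every $\xi_v$ invertible, such that*
$$\|\xi_v^{-1}\eta_v\xi_v^{-1}\|\le|E!|_v^{-1}\,\|\xi_v^{-1}\|\qquad\text{for all }\eta\in W,\ v\in\Sigma.$$

*Proof.* The profinite abelian group $W$ is the product of its pro-$p$ parts $W\cap\prod_{v\mid p}\mathcal S_v$. So we may assume that all $v\in\Sigma$ lie over one prime $p$, and hence that $|\Sigma|\le d$. In this proof only, raise each norm to the power $1/[k_v:\mathbb Q_p]$, so that it extends $|\cdot|_p$. This does not change the assertion. Put $C=|E!|_p^{-1}$.

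Let $P_i$ run over the polynomial maps
$$\xi\mapsto\det\xi_v,\qquad\xi\mapsto\operatorname{adj}\xi_v=(\det\xi_v)\,\xi_v^{-1}\qquad(v\in\Sigma).$$
Their degrees sum to at most $E$. Choose $\xi\in W$ maximizing $\Phi(\xi)=\prod_i\|P_i(\xi)\|$. The maximum is positive because $W$ is open.

Fix $\eta\in W$. Let $m_i$ be the largest norm of a coefficient of $P_i(\xi+t\eta)$, viewed as a polynomial in $t$. Use coordinates with respect to an $\mathfrak o_v$-basis of $M_r(\mathcal O)$, and choose a scalar coordinate $F_i(t)$ of this polynomial whose largest coefficient has absolute value $m_i$.

Embed all the $k_v$ in $\overline{\mathbb Q}_p$ and put $F=\prod_iF_i$. By Gauss's lemma, the largest coefficient of $F$ has absolute value $\prod_im_i$. On the other hand, $\deg F\le E$ and
$$|F(j)|\le\Phi(\xi+j\eta)\le\Phi(\xi)\qquad(j=0,\dots,E).$$
The denominators in Lagrange interpolation at $0,\dots,E$ divide $E!$. Hence $\prod_im_i\le C\Phi(\xi)$. Since $m_i\ge\|P_i(\xi)\|$ for every $i$, it follows that
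$$m_i\le C\|P_i(\xi)\|\quad\text{for every }i.\tag{7}$$

Let $\alpha$ and $Z$ be the coefficients of $t$ in $\det(\xi_v+t\eta_v)$ and $\operatorname{adj}(\xi_v+t\eta_v)$ respectively. Differentiation gives
$$(\det\xi_v)\,\xi_v^{-1}\eta_v\xi_v^{-1}=\alpha\,\xi_v^{-1}-Z.$$
By (7), both terms on the right have norm at most $C|\det\xi_v|\,\|\xi_v^{-1}\|$. The ultrametric inequality finishes the proof. $\square$

Take $\xi$ from Lemma 6 and write $\|\xi_v^{-1}\|=q_v^{-f_v}$. Fix $v\in\Sigma$ and put
$$e=\max(f_v,0)+\operatorname{ord}_v(E!).$$
Let $x$ be a column of $\pi^{-f_v}\xi_v^{-1}$ with $\|x\|=1$. For $\eta\in W$, the scalar $x^*\eta_vx$ is, up to sign, a diagonal entry of $\pi^{-2f_v}\xi_v^{-1}\eta_v\xi_v^{-1}$. So Lemma 6 gives $\|x^*\eta_vx\|\le q^e$.

Consequently, for $s\in\pi^e\mathcal O$ with $\bar s=-\iota s$,
$$\operatorname{tr}(\eta_v\,xsx^*)=\operatorname{tr}(x^*\eta_vx\,s)\in\mathfrak o_v\qquad\text{for all }\eta\in W.$$
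The element of $\mathcal S$ equal to $xsx^*$ at $v$ and to zero elsewhere therefore lies in $W^\perp=B$. Its image under $u$ is $T_y(s)$, where $y=\sum a_ix_i\in A_v$ has norm $1$. Thus $y$ is $e$-good. By the choice of $A_v$, we get $e_v\le e$.

Put $Q=\prod_{f_v\ge1}q_v^{f_v}$. We have shown that $\mathrm N(J)\le(E!)^dQ$. By (6) and Lemma 5,
$$[K^0:K]\ge\prod_{f_v\ge1}c_0q_v^{\kappa f_v}\ge Q^{\kappa-\varepsilon}\prod_{\text{all finite }v}\min(1,c_0q_v^{\varepsilon}).$$
Only finitely many factors of the last product differ from $1$, so it is a positive constant. This proves Proposition 3. $\square$

### 4.3. Proof of Proposition 4

We first find good vectors that pair nontrivially.

**Lemma 7.**

*(a) If $v\notin S$, there are $e_v$-good vectors $x_1,y_1,x_2,y_2$ with $h(x_1,y_1)=1$, $h(x_2,y_2)=-1$ and $\langle x_1,y_1\rangle\perp\langle x_2,y_2\rangle$.*

*(b) If $v\in S$, there is an integer $b_v\ge0$, independent of $K$, with the following property. There are isotropic vectors $x,y$ with $h(x,y)=1$ such that $T_x(s),T_y(s)\in K$ for every pure quaternion $s\in\pi^{e_v+b_v}\mathcal O$.*

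*Proof.* (a) Let $L'\subset L_v$ be any unimodular sublattice of rank $2n$. We claim that it contains two $e_v$-good vectors whose pairing is a unit.

If not, the reductions of its $e_v$-good vectors span a totally isotropic subspace of $L'/\pi L'$. Choose a Lagrangian meeting that subspace trivially. Since $\operatorname{Sp}_{2n}(\mathfrak o_v)\to\operatorname{Sp}_{2n}(\mathbb F_q)$ is surjective, it lifts to a Lagrangian summand of $L'$. The $k_v$-span of the lift contains no $e_v$-good vector, contrary to the definition of $e_v$.

Apply the claim once to find $x_1,y_1$. Apply it again to their orthogonal complement in $L_v$ to find $x_2,y_2$. Finally rescale by units.

(b) Consider sets $Y$ of isotropic vectors of norm $1$ that meet every totally isotropic $r$-dimensional subspace. We claim that $\sup_{x,y\in Y}\|h(x,y)\|$ has a positive lower bound independent of $Y$.

If not, take a sequence of such sets for which the supremum tends to zero. Their closures have a subsequential Hausdorff limit in the compact unit sphere. The limit still meets every totally isotropic $r$-dimensional subspace, and its span is totally isotropic. But $r$ is the Witt index, so some totally isotropic $r$-dimensional subspace meets that span trivially. This is a contradiction.

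Hence there are $e_v$-good vectors $x,y'$ such that $\alpha=h(x,y')$ is bounded away from zero. Since $D_v$ is a division algebra, $\|\alpha^{-1}\|$ is bounded independently of $K$. Put $y=y'\alpha^{-1}$, and use $T_y(s)=T_{y'}(\alpha^{-1}s\bar\alpha^{-1})$. $\square$

**A global element.** For each $v\in S$, fix a nonzero pure quaternion $s_v\in\mathcal O$. Note that $s_v^2\in\mathfrak o_v$. Fix $z_0\in\mathcal O_k$ such that:

* $z_0>0$, and $\sigma z_0<0$ for every other real embedding $\sigma$;
* for each $v\in S$, the element $z_0$ is a square in $k_v$ and lies in $16\pi^{2b_v+1}s_v^2\mathfrak o_v$.

To obtain $z_0$, use weak approximation for the sign and square conditions, and then multiply by the square of a suitable rational integer.

By Minkowski's convex body theorem, there is a nonzero $w\in J$ with $|\sigma(z_0w^2)|\le1$ for all $\sigma\ne\mathrm{id}$ and $|w|\le c_1\mathrm N(J)$. Put $z=z_0w^2$ and $\tau=2+z$. Then
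$$\tau>2,\qquad1\le\sigma\tau<2\quad(\sigma\ne\mathrm{id}),\qquad\tau-2\in J^2.$$
For $v\in S$, the number $\tau^2-4=4z(1+z/4)$ is a nonzero square in $k_v$, because $z$ is a square and $z/4\in4\pi\mathfrak o_v$.

Let
$$F_\tau=\begin{pmatrix}2&\tau\\ \tau&2\end{pmatrix},\qquad C_\tau=\begin{pmatrix}0&-1\\1&\tau\end{pmatrix}.$$
Then $C_\tau^TF_\tau C_\tau=F_\tau$. By (F2), the global form $h$ is isometric to $F_\tau\perp\langle1,\dots,1\rangle$. So $C_\tau\oplus1$ defines an element $\gamma\in G(k)$. Its eigenvalues other than $1$ are $t,t,t^{-1},t^{-1}$, where $t+t^{-1}=\tau$ and $t>1$. Thus $\gamma$ is loxodromic, and
$$\ell(\gamma)\le2\log\tau\le4\log\mathrm N(J)+c.\tag{8}$$

We now show that, at every finite $v$, the element $\gamma$ is conjugate in $G(k_v)$ to some $\gamma_v\in K\cap G(k_v)$.

**Places $v\notin S$.** Write $\tau-2=\beta_1\beta_2$ with $\beta_i\in\pi^{e_v}\mathfrak o_v$. By Lemma 7(a), $K$ contains the element $\gamma_v\in G(k_v)$ that acts by
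$$\begin{pmatrix}1&\beta_1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\beta_2&1\end{pmatrix}$$
in each of the bases $(x_1,y_1)$ and $(x_2,y_2)$, and trivially on their orthogonal complement. In the span of these four vectors, $\gamma_v$ preserves the complementary Lagrangians
$$\langle x_1+x_2,\,y_1+y_2\rangle,\qquad\langle x_1-x_2,\,y_1-y_2\rangle.$$
It acts on each with characteristic polynomial $X^2-\tau X+1$.

The element $\gamma$ has the same description. Indeed, Morita equivalence turns the hermitian plane $F_\tau$ into $k_v^2\otimes k_v^2$ with the form $F_\tau\otimes\omega$, where $\omega$ is alternating. There $\gamma$ acts as $C_\tau\otimes1$, and preserves the Lagrangians $k_v^2\otimes(1,0)$ and $k_v^2\otimes(0,1)$.

The polynomial $X^2-\tau X+1$ has distinct roots, so it determines the action on one Lagrangian up to a change of basis. Duality then determines the action on the other. By Witt's extension theorem, $\gamma$ and $\gamma_v$ are conjugate.

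**Places $v\in S$.** Write $\tau-2=\beta_1\beta_2s_v^2$ with $\beta_i\in\pi^{e_v+b_v}\mathfrak o_v$. With $x,y$ from Lemma 7(b), put
$$\gamma_v=T_x(\beta_1s_v)\,T_y(\beta_2s_v)\in K.$$
It is trivial on $\langle x,y\rangle^\perp$. In the basis $(x,y)$, its matrix has entries in the commutative field $k_v(s_v)$, with determinant $1$ and trace $\tau$.

So each of $\gamma_v$ and $\gamma$ satisfies $X^2-\tau X+1=0$ on a nondegenerate $D_v$-plane and is trivial on its orthogonal complement. This polynomial has distinct roots $\lambda,\lambda^{-1}\in k_v$, so the plane is the sum of the two eigenspaces. They are totally isotropic because $\lambda^2\ne1$, and hence both are lines. Thus each element acts as $\operatorname{diag}(\lambda,\lambda^{-1})$ on a hyperbolic pair. Witt's theorem again gives conjugacy.

**Conclusion.** For almost all $v$ we have $\gamma\in K_v$, and $K$ contains the product of almost all the $K_v$. Use the local conjugations above at the finitely many remaining places. This shows that the open set
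$$\{g\in G(\mathbb A_f):g\gamma g^{-1}\in K\}$$
is nonempty. By (F3), it contains some $g\in G(k)$. Then $g\gamma g^{-1}\in\Lambda$, and (8) proves Proposition 4. This completes the proof of Theorem B. $\square$

**Remark.** For $\Lambda=\Gamma_0(\mathfrak a)$, the ideal $J$ divides $\mathfrak a$. Lemma 1 and Proposition 4 then give $\operatorname{sys}=4\log\mathrm N(\mathfrak a)+O(1)$. The index is comparable to $\mathrm N(\mathfrak a)^{(n+1)(2n+3)}$. So no choice of levels $\mathfrak a$ prime to $S$ makes these principal covers attain the constant of Theorem A.

## 5. Proof of Theorem C

Now put $m=n+1$. The orbifold group is commensurable with $\operatorname{SO}(F,\mathcal O_k)$, where $k$ is totally real and $F$ is an integral symmetric $m\times m$ matrix. The matrix $F$ has signature $(n,1)$ at the identity embedding and is definite at the others.

Let $\Gamma_0\le\operatorname{SO}(F,\mathcal O_k)$ consist of the elements that preserve each sheet of the hyperboloid and have trivial spinor norm. It has finite index, because $\operatorname{SO}(F,\mathcal O_k)$ is finitely generated and the spinor norm takes values in an abelian group of exponent $2$.

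Let $\mathfrak p\nmid2\det F$ be a prime of norm $q$, and use the checks of §3.2 with $\mu=m$. For $\gamma\in\Gamma_0(\mathfrak p^3)$, put $X_\gamma=F(\gamma-1)$. Modulo $\mathfrak p^6$, this matrix is skew-symmetric and additive in $\gamma$. Define the subgroup $\Lambda_{\mathfrak p}\le\Gamma_0(\mathfrak p^3)$ by
$$\chi_1(X_\gamma)\equiv\chi_2(X_\gamma)\equiv0\pmod{\mathfrak p^6},\qquad\chi_3(X_\gamma)\equiv0\pmod{\mathfrak p^4}.$$
As in §3.3,
$$[\Gamma_0:\Lambda_{\mathfrak p}]=O\big(q^{3m(m-1)/2+7m}\big)=O\big(q^{(n+1)(3n+14)/2}\big).\tag{9}$$
Since $\mathfrak p$ is odd, skew-symmetry gives $\chi_0(X_\gamma)\equiv0\pmod{\mathfrak p^6}$. So by (1), for $\gamma\in\Lambda_{\mathfrak p}$ the checks vanish modulo $\mathfrak p^6$ for $|j|\le2$, and modulo $\mathfrak p^4$ for $|j|\le3$.

A loxodromic $\gamma\in\Lambda_{\mathfrak p}$ of length $\ell$ is semisimple. It has simple eigenvalues $e^{\pm\ell}$, and its other eigenvalues have modulus $1$. The number $\rho(\gamma)$ is even because $\det\gamma=1$. The proof of Lemma 1 applies unchanged. If $\rho(\gamma)\ge4$, the three cases of §3.3 therefore give
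$$\ell\ge24\log q-O(1).\tag{10}$$

If $\rho(\gamma)=2$, we use the spinor norm, which plays the role of the spin group in [M1]. Lemma 2 gives $\gamma\equiv1\pmod{\mathfrak p^6}$. Put $\tau=2\cosh\ell$. The number $\delta$ of Lemma 1 equals $2-\tau$, so $\tau-2\in\mathfrak p^{12}$.

By Zassenhaus's formula [Z], an element of $\operatorname{SO}(F)$ without eigenvalue $-1$ has spinor norm $\det\frac{1+\gamma}2$ modulo squares. Here this determinant is $(\tau+2)/4$. Hence
$$w=2\cosh(\ell/2)=\sqrt{\tau+2}\in\mathcal O_k.$$
Since $(w-2)(w+2)\in\mathfrak p^{12}$ and $\mathfrak p$ is odd, one of the nonzero numbers $w\pm2$ lies in $\mathfrak p^{12}$. Its images under the other real embeddings have modulus at most $4$. Taking norms gives $q^{12}\le4^{[k:\mathbb Q]-1}(w+2)$, so (10) holds in this case too.

By Lemma 1, $\Lambda_{\mathfrak p}$ is torsion-free for large $q$. Intersect it with the given orbifold group and let $q\to\infty$. The systoles tend to infinity, and so do the volumes, since there are only finitely many covers of each degree. Now (9) and (10) prove Theorem C. $\square$

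## References

[BS] P. Buser, P. Sarnak, *On the period matrix of a Riemann surface of large genus*, Invent. Math. 117 (1994).

[D] P. Delsarte, *Bilinear forms over a finite field, with applications to coding theory*, J. Combin. Theory Ser. A 25 (1978).

[DG] P. Delsarte, J.-M. Goethals, *Alternating bilinear forms over GF(q)*, J. Combin. Theory Ser. A 19 (1975).

[EKM] V. Emery, I. Kim, P. G. P. Murillo, *On the systole growth in congruence quaternionic hyperbolic manifolds*, arXiv:1911.01170.

[F] H. Flanders, *On spaces of linear transformations with bounded rank*, J. London Math. Soc. 37 (1962).

[G] E. M. Gabidulin, *Theory of codes with maximum rank distance*, Probl. Inf. Transm. 21 (1985).

[GH] S. Gurevich, R. Howe, *Small representations of finite classical groups*, arXiv:1609.01276.

[KSV] M. Katz, M. Schaps, U. Vishne, *Logarithmic growth of systole of arithmetic Riemann surfaces along congruence subgroups*, J. Differential Geom. 76 (2007).

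[LLM] S. Lapan, B. Linowitz, J. S. Meyer, *Systole inequalities up congruence towers for arithmetic locally symmetric spaces*, arXiv:1710.00071.

[M1] P. G. P. Murillo, *Systole of congruence coverings of arithmetic hyperbolic manifolds*, with an appendix by C. Dória and the author, Groups Geom. Dyn. 13 (2019).

[M2] P. G. P. Murillo, *On systole, kissing number, and volume of arithmetic manifolds*, arXiv:2509.00857.

[PR] V. Platonov, A. Rapinchuk, *Algebraic Groups and Number Theory*, Academic Press, 1994.

[Scha] W. Scharlau, *Quadratic and Hermitian Forms*, Springer, 1985.

[Schm] K.-U. Schmidt, *Symmetric bilinear forms over finite fields with applications to coding theory*, arXiv:1410.7184.

[Z] H. Zassenhaus, *On the spinor norm*, Arch. Math. 13 (1962).
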